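\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[pdfencoding=auto]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The smallest difference sets in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite abelian group. In 2015, Lee conjectured a formula for the minimum of $|A-A|$ over all subsets $A\subseteq G$ of a given size, and proved it for cyclic groups and for elementary abelian groups. We prove the conjecture for every $G$. As consequences, we find the minimum of $|aA-bA|$ for all $a,b\geq1$, and we confirm the formula of Bajnok and Matzke for the smallest twofold signed sumset in an arbitrary finite abelian group.
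\end{abstract}
\maketitle

\section{Introduction}
Throughout, $G$ is an additive abelian group of finite order $N$ and exponent $e$. For $S,T\subseteq G$ we write
\[S+T=\{s+t\mid s\in S,\ t\in T\},\qquad S-T=\{s-t\mid s\in S,\ t\in T\},\]
and $\pm S=S\cup(-S)$. For $1\leq r\leq N$, let $\rho_G^+(r)$ and $\rho_G^-(r)$ be the minima of $|A+A|$ and of $|A-A|$ over all $A\subseteq G$ with $|A|=r$.

The problem for sums is solved. When $N$ is prime, the answer is given by the Cauchy--Davenport theorem. Eliahou, Kervaire and Plagne \cite{ekp,ek} deduced from Kneser's theorem that in general
\[\rho_G^+(r)=\min_{d\mid N}d\left(2\left\lceil\frac rd\right\rceil-1\right).\]
For differences the structure of $G$ matters: $\rho_G^-(4)$ is $7$ in $\Z/9\Z$ but $9$ in $(\Z/3\Z)^2$. Call $d$ \emph{admissible} (for $G$ and $r$) if $d=d_1d_2$ with $d_1\mid N/e$, $d_2\mid e$ and $d_1e\geq r$, and put
\[f_G(r)=\min_{d\text{ admissible}}d\left(2\left\lceil\frac rd\right\rceil-1\right).\]
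Adapting a construction of Bajnok and Matzke \cite{bm}, Lee \cite{lee} showed that $\rho_G^-(r)\leq f_G(r)$ and conjectured that equality always holds. He established two cases.

\begin{theorem}[Lee \cite{lee}]\label{lee}
If $G$ is cyclic or $e$ is prime, then $\rho_G^-(r)=f_G(r)$ for $1\leq r\leq N$.
\end{theorem}

Our main result is the whole conjecture.

\begin{restatable}{theorem}{mainthm}\label{main}
For every finite abelian group $G$ and every $1\leq r\leq|G|$, we have $\rho_G^-(r)=f_G(r)$.
\end{restatable}

We give two consequences. In the first, $aA$ denotes the sum of $a$ copies of $A$.

\begin{restatable}{theorem}{multithm}\label{multi}
Let $a,b\geq1$ be integers and let $1\leq r\leq N$. Then
\[\min_{|A|=r}|aA-bA|=\min_{d\text{ admissible}}d\left((a+b)\left(\left\lceil\frac rd\right\rceil-1\right)+1\right).\]
\end{restatable}

The second is the case $h=2$ of \cite[Conjecture~10]{bm}, which was known for $(\Z/p\Z)^2$ by \cite{bm2,lee}. For $A=\{a_1,\dots,a_r\}$, the \emph{signed sumset} $h_\pm A$ consists of the elements $\sum c_ia_i$ with $c_i\in\Z$ and $\sum|c_i|=h$. Its minimum size over all $r$-element sets is $\rho_\pm(G,r,h)$.

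\begin{restatable}{theorem}{signedthm}\label{signed}
Let $1\leq r\leq N$, and let $d_r$ be the least odd divisor of $N$ exceeding $2r$, with $d_r=\infty$ if there is none. Then
\[\rho_\pm(G,r,2)=\min\{f_G(r),\,d_r-1\}.\]
\end{restatable}

Section~\ref{secprelim} collects the classical results that we need. Theorem~\ref{main} is proved in Sections~\ref{secoutline}--\ref{secfinish}, with one computation postponed to Appendix~\ref{appendix}. Theorems~\ref{multi} and~\ref{signed} are deduced in Section~\ref{secapp}.

\section{Preliminaries}\label{secprelim}
In this section $S$ and $T$ are nonempty subsets of $G$. The \emph{stabilizer} of $S$ is the subgroup $\{g\mid S+g=S\}$, and $S$ is \emph{aperiodic} if it is trivial.

\begin{theorem}[Kneser \cite{kneser}]\label{kneser}
If $K$ is the stabilizer of $S+T$, then $|S+T|\geq|S+K|+|T+K|-|K|$.
\end{theorem}

\begin{theorem}[Chowla \cite{chowla}]\label{chowla}
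If $G$ is cyclic and is generated by the difference of any two distinct elements of $T$, then $|S+T|\geq\min\{N,|S|+|T|-1\}$.
\end{theorem}

The next statement is part of Lev's version of Kemperman's structure theorem \cite{kemperman}. Its last three alternatives cover the elementary pairs.

\begin{theorem}[{\cite[Theorem~1]{lev}}]\label{kemperman}
Suppose that $|S+T|<|S|+|T|$ and $S+T\neq G$. Then $|S+K|<|S|+|K|$ for some nontrivial proper subgroup $K$, or $\min\{|S|,|T|\}=1$, or $S$ is an arithmetic progression, or $S$ lies in a coset of a subgroup of order at most $|S|+|T|$.
\end{theorem}

Parts (a)--(c) of the following lemma are standard; (b) is Olson's bound \cite{olson}.

\begin{lemma}\label{tools}
\begin{enumerate}[(a)]
\item If $|S|+|T|>N$, then $S-T=G$.
\item If $S$ lies in no coset of a proper subgroup, then $|S-T|\geq\min\{N,|T|+|S|/2\}$.
\item If $|S-S|<\frac32|S|$, then $S-S$ is a subgroup.
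\item Suppose that $T\subseteq S$ and that the stabilizer $K$ of $S-T$ has odd index. Then
\[|{\pm(S-T)}|\geq|K|\left(2\left\lceil\frac{|S|+|T|}{2|K|}\right\rceil-1\right).\]
If also $\pm(S-T)\neq G$, then $2(|S|+|T|)-N\leq|S-T|\leq N-2|K|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the pigeonhole principle. Parts (b) and (c) follow from Theorem~\ref{kneser}, because $|S+K|-|K|\geq|S|/2$ if $S$ meets two cosets of $K$. In (d), the set $\pm(S-T)$ is symmetric and contains $K$. So it consists of an odd number $2s-1$ of cosets of $K$, and $2s|K|\geq|S|+|T|$ by Theorem~\ref{kneser}. If it is not $G$, then it misses at least two cosets. Hence $2|K|\leq N-|S-T|$, and we substitute this into $|S-T|\geq|S|+|T|-|K|$.
\end{proof}

\begin{lemma}\label{adm}
\begin{enumerate}[(a)]
\item A divisor $d$ of $N$ is admissible if and only if $\gcd(N,de)\geq r$. In particular, a divisor of $N$ that is a multiple of an admissible number is admissible.
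\item If $K$ is a subgroup and $|K|$ is not admissible, then $|K|\exp(G/K)<r$. In particular, $G/K$ is not cyclic and $|K|<r/2$.
\item If $G'$ is a subgroup or quotient of $G$, and $j$ divides $N/|G'|$ with $r\leq j|G'|$, then $f_G(r)\leq jf_{G'}(\lceil r/j\rceil)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d=d_1d_2$ is admissible, then $d_1e$ divides $\gcd(N,de)$. For the converse, take $d_1=\gcd(d,N/e)$. Part (b) holds because $|K|\exp(G/K)$ divides $\gcd(N,|K|e)$. By (a), if $d$ is admissible for $G'$ and $\lceil r/j\rceil$, then $jd$ is admissible for $G$ and $r$. This gives (c).
\end{proof}

\section{An outline of the proof of Theorem~\ref{main}}\label{secoutline}
Only the lower bound needs proof. Suppose that it fails, and fix a counterexample with $N$ as small as possible. Thus, in Sections~\ref{secminimal}--\ref{secfinish} and the appendix,
\[|A|=r,\qquad D=A-A,\qquad |D|<f=f_G(r).\]
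We reach a contradiction in four steps.
\begin{enumerate}
\item Using minimality and Theorem~\ref{lee}, we show that $f$ is only slightly larger than $2r$.
\item We take a maximal subgroup $H$ with $|A+H|<2r$. We show that $|H|$ is not admissible and that $A+H$ is only slightly larger than $A$.
\item We show that $A+H$ is evenly distributed over the cosets of certain cyclic subgroups of $G/H$.
\item Since $|H|$ is not admissible, $G/H$ is far from cyclic. We use this to find a cyclic subgroup for which step (3) leads to a contradiction.
\end{enumerate}
The level sets in step (3) and the count of collinear pairs in step (4) come from Lee's argument for $(\Z/p\Z)^2$. The use of the quantity $|A+K|-|K|$ follows Hamidoune's isoperimetric method \cite{hamidoune}, and some reductions in step (1) parallel those of Lev \cite{levcyclic} for cyclic groups.

\section{A minimal counterexample}\label{secminimal}

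\begin{lemma}\label{minimal}
\begin{enumerate}[(a)]
\item The set $D$ is aperiodic, and $A$ lies in no coset of a proper subgroup. We have $f\geq2r$, and no divisor of $N$ lies in $[r,f)$.
\item For every nontrivial proper subgroup $K$, we have $|A+K|-|K|\geq r$.
\item If $N$ is even, then $4\mid N$ and $f\leq N/4$.
\item If $N$ is odd, then $G\setminus D$ is not covered by three proper subgroups.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first two claims follow from minimality and Lemma~\ref{adm}(c), applied to a quotient and to a subgroup. Theorem~\ref{kneser} then gives $|D|\geq2r-1$. A divisor of $N$ that is at least $r$ is admissible, and so it is at least $f$.

(b) Otherwise any two distinct cosets of $K$ that meet $A$ together contain more than $|K|$ elements of $A$. There are at least two such cosets, so one of them is more than half full. By the pigeonhole principle $D+K=D$, contrary to (a).

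We note a consequence. If $A=B_1\cup B_2$, where $B_1$ and $B_2$ lie in distinct cosets of a subgroup, then Theorem~\ref{kneser} and (b) give
\begin{equation}\label{twocosets}
|B_1-B_2|\geq r-1.
\end{equation}

(c) Suppose that $N\equiv2\pmod4$. The subgroup $K$ of index $2$ has exponent $e/2$. Write $f_K(\lceil r/2\rceil)=(2s+1)c$, where $c$ attains the minimum, so that $2sc<r\leq(2s+2)c$. By minimality and \eqref{twocosets}, we have $|D|\geq(2s+1)c+r-1$. Both $c$ and $2c$ are admissible for $G$ and $r$. If $r\leq(2s+1)c$, then $f\leq(4s+1)c\leq|D|$, and otherwise $f\leq2c(2s+1)\leq|D|$. Thus $4\mid N$. Now $r\leq N/2$, so (a) gives in turn $f\leq N/2$, $r\leq N/4$ and $f\leq N/4$.

(d) Let $K$ have index $j\geq3$. Some coset of $K$ contains at least $r/j$ elements of $A$, so $|D\cap K|\geq f/j>|D|/j$ by minimality and Lemma~\ref{adm}(c). Hence $K$ contains less than a third of $G\setminus D$.
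\end{proof}

From now on, $d$ is the least admissible number, $n=\lceil r/d\rceil-1$, and $\delta=f-2r$. Then $de\mid N$, and
\begin{equation}\label{basic}
nd<r\leq de,\quad f\leq(2n+1)d,\quad 0\leq\delta\leq d-2,\quad r+\delta<(n+1)d.
\end{equation}
If $\lambda\mid N/d$ and $n=k\lambda+\nu$ with $0\leq\nu<\lambda$, then $\lambda d$ is admissible, so $2nd<f\leq(2k+1)\lambda d$. That is,
\begin{equation}\label{remainder}
\nu<\lambda/2.
\end{equation}

\begin{lemma}\label{arith}
\begin{enumerate}[(a)]
\item The number $d$ is odd, $e$ is composite, and $n\geq3$. If $n=3$, then $e=9$. If $n\leq4$, then $\gcd(N,6)>1$, and every divisor of $N$ is a multiple of $d$ or is at most $2d/5$.
\item If $N$ is odd, then $N\geq(2n+3)d$, and equality implies $e=2n+3$.
\item The set $A$ meets at least three cosets of every subgroup of index at least $3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $f\geq2r$, we have $d>1$. Let $p$ be its least prime factor. As $d/p$ is not admissible, $de/p<r\leq de$. Hence $e/p\leq n$, and $p\neq2$ by Lemma~\ref{minimal}(a). By Theorem~\ref{lee}, $e$ is composite, so $n\geq2$.

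Suppose that $n\leq4$. If $N$ is even, then \eqref{remainder} with $\lambda=4$ gives $n=4$. Whenever $n=4$, \eqref{remainder} shows that none of $5,6,7,8$ divides $N/d$. So for even $N$ we get $e\in\{2p,4p\}$ and $N=4p^b$ with $p\geq11$, and the claims hold.

If $N$ is odd, then $e=3p$ and $n\geq3$. The claims hold if $p=3$, so let $p>3$. Then $d$ is a power of $p$. Also $9\nmid N$, since otherwise $3d/p$ would be admissible. Thus $G\cong\Z/3\Z\times(\Z/p\Z)^b$. If $n=4$, then $p\geq11$ and the claims hold. If $n=3$, let $B_1$ and $B_2$ be the largest and second largest intersections of $A$ with cosets of $(\Z/p\Z)^b$. Both are nonempty, $|B_1|>d$, and $|B_1|+|B_2|>2d$. Theorem~\ref{lee} gives $|B_1-B_1|\geq3d$. Theorem~\ref{kneser} gives $|B_1-B_2|\geq2d$, because the order of the stabilizer divides $d$ or is at least $pd$. So $|D|\geq7d\geq f$, a contradiction.

(b) The number $N/d$ is an odd multiple of $e\geq n+1$, and it exceeds $2n$. If it is at most $2n+3$, then it equals $e$. Suppose that $N/d=e=2n+1$, and take $g\notin D$. The set $A$ contains no two elements differing by $g$, and $g$ has odd order at most $e$. Hence $r\leq N(e-1)/(2e)=nd$, which is false.

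(c) Otherwise \eqref{twocosets} gives $|D|\geq r/2+2(r-1)\geq2r+d-2\geq f$.
\end{proof}

Define
\[\kappa=6d\ \text{ if }n=3,\qquad \kappa=\tfrac85r\ \text{ if }n=4,\qquad \kappa=\tfrac23f\ \text{ if }n\geq5.\]
It follows from \eqref{basic} that $\kappa\leq\frac85r$ for $n\geq4$, and that in every case
\begin{equation}\label{kappa}
6\delta\leq\kappa,\qquad r+2\delta\leq\tfrac{21}{22}\kappa,\qquad \kappa\leq2r.
\end{equation}

\begin{lemma}\label{gap}
If $K$ is a proper subgroup and $|A+K|\geq2r$, then $|A+K|-|K|\geq\kappa$.
\end{lemma}
\begin{proof}
Let $A$ meet $s\geq2$ cosets of $K$. If $|K|\geq r$, then $|K|\geq f\geq\kappa$. So assume that $|K|<r$, whence $s\geq3$. If $n=3$, then $|K|$ divides $3d$ and $s|K|>6d$, so $(s-1)|K|\geq6d$. Let $n\geq4$. If $s\geq5$, then $(s-1)|K|\geq\frac85r$. If $s\leq4$, then $|K|\geq r/2$ is admissible and $3|K|\geq f$. This settles all cases except $n=4$, $s=3$. There $|K|\in\{3d,4d\}$ by Lemma~\ref{arith}(a), and $|K|=4d$ gives $2|K|\geq\frac85r$.

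It remains to exclude $n=4$, $s=3$, $|K|=3d$. Here $N$ is odd by \eqref{remainder} with $\lambda=6$, and $K$ has index greater than $3$ by Lemma~\ref{arith}(b). Let $B_1,B_2,B_3$ be the parts of $A$ in the three cosets, with sizes $b_1\geq b_2\geq b_3$. By Lemma~\ref{minimal}(a), the image of $A$ in $G/K$ is not a coset, so its three differences are not all equal up to sign. Thus for some $i\in\{1,2\}$,
\[|D|\geq|B_1-B_1|+2|B_1-B_2|+2|B_i-B_3|.\]
Lemma~\ref{tools}(b) applies, within $K$, to each $B_j$ with $b_j>d$. If $b_1\leq\frac32d$, then $b_3>d$. So $|B_j-B_{j'}|\geq\frac34(b_j+b_{j'})$ for all $j,j'$, and $|D|\geq\frac52r$. If $b_1>\frac32d$, then $|B_1-B_1|=3d$. Either $|B_1-B_2|=3d$, or
\[2|B_1-B_2|+2|B_i-B_3|\geq b_1+(b_2+b_1/2)+2b_2\geq\tfrac32r.\]
In each case $|D|\geq9d\geq f$, a contradiction.
\end{proof}

\section{An approximate period}\label{secperiod}
Let $H$ be a subgroup that is maximal subject to $|A+H|<2r$. It is proper. Put $h=|H|$, and call the cosets of $H$ \emph{cells}. For $1\leq t\leq h$, let $A_t$ be the union of the cells that contain at least $t$ elements of $A$, and define $D_t$ likewise. The averages of $|A_t|$ and $|D_t|$ over $t$ are $r$ and $|D|$. Write
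\[W=A_1=A+H,\qquad F=D_h.\]
For every $t$ we have
\[F\subseteq D_t,\qquad \pm(W-A_t)\subseteq D_t,\qquad A_t-A_{h+1-t}\subseteq F,\]
the last by the pigeonhole principle. Choose $t$ with $|A_t|+|A_{h+1-t}|\geq2r$, and name these two sets $X$ and $Y$ so that
\begin{equation}\label{XY}
X\subseteq Y\subseteq W,\qquad |X|+|Y|\geq2r,\qquad \pm(Y-X)\subseteq F.
\end{equation}
Since $|W|<2r$, the set $X$ is nonempty. Finally, put $\Delta=N-2r$. If $N$ is odd, then $\Delta\geq2d+\delta>3\delta$ by Lemma~\ref{arith}(b).

\begin{lemma}\label{period}
\begin{enumerate}[(a)]
\item We have $|F|\geq\max\{\kappa,\frac85r\}$.
\item The number $h$ is not admissible, and $h<r/3$.
\item If $N$ is odd, then $h\leq\Delta/7$ and $N-|F|\leq\frac87\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K\supseteq H$ be the stabilizer of $Y-X$. Then $|Y-X|$ is a multiple of $|K|$ and is at least $2r-|K|$. If $K$ has odd index, then $|K|$ is not admissible, as otherwise Lemma~\ref{tools}(d) would give $|F|\geq f$.

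(a) Since $|K|\leq|F|<f$, we have $|K|<r$. In fact $|K|<r/2$: this follows from Lemma~\ref{adm}(b) if the index is odd, and from Lemma~\ref{minimal}(a) applied to $2|K|$ if it is even. So $|Y-X|=(s-1)|K|$ with $s|K|\geq2r$ and $s\geq5$, and $|F|\geq\frac85r$. If $n=3$, then $|K|$ divides $d$, so $|F|\geq6d$.

(b) If $N$ is odd, then $h$ is not admissible because it divides $|K|$. The same conclusion holds if $h=1$, since $d>1$. Let $N$ be even and $h>1$. Then $|D_t|-|A_t|\geq r$ for every $t$. Indeed, this follows from (a) if $A_t=\emptyset$, from $N\geq8r$ if $D_t=G$, and otherwise from Theorem~\ref{kneser} for $W-A_t$ together with Lemma~\ref{minimal}(b). The left side is a multiple of $h$, so averaging gives
\[|D|\geq r+h\lceil r/h\rceil>h(2\lceil r/h\rceil-1).\]
So again $h$ is not admissible. Now $G/H$ is not a $2$-group, since no divisor of $N$ lies in $[r,2r)$. Hence $h<r/3$ by Lemma~\ref{adm}(b).

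(c) The group $G/K$ is not cyclic, so each pair of cosets $\pm(g+K)$ lies in a proper subgroup. Also $K\subseteq D$. By Lemma~\ref{minimal}(d), the symmetric set $G\setminus D$ meets at least eight cosets of $K$, and these are disjoint from $Y-X$. Therefore $8|K|\leq N-|Y-X|\leq\Delta+|K|$, which gives both bounds.
\end{proof}

\begin{lemma}\label{tight}
We have $|D_t|\geq|A_t|+|W|$ for every $t$. Consequently $|W|<r+\delta$.
\end{lemma}
\begin{proof}
The average of $|D_t|-|A_t|$ is less than $r+\delta$, so the first claim implies the second. We begin with the weaker bound $|W|<r+\delta+h$. Suppose that it fails.

Consider $t$ with $D_t\neq G$. If $A_t\neq\emptyset$ and $K$ is the stabilizer of $W-A_t$, then $|D_t|-|A_t|\geq|A+K|-|K|$. For $K=H$ this equals $|W|-h$. For $K\neq H$ it is at least $\kappa$, by the maximality of $H$ and Lemma~\ref{gap}. If moreover $N$ is odd, then $2r\leq|A+K|\leq N-2|K|$ by Lemma~\ref{tools}(d), so it is also at least $2r-\Delta/2$. If $A_t=\emptyset$, then these last two bounds hold by Lemma~\ref{period}.

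In particular $|D_t|-|A_t|\geq r+\delta$ whenever $D_t\neq G$. When $D_t=G$ we have $|D_t|-|A_t|\geq N-|W|$. Hence $N-|W|<r+\delta$, so $N<4r$ and $N$ is odd. The set $G\setminus D$ has more than $\Delta-\delta>\frac23\Delta$ elements, and it lies in $G\setminus F$, which has at most $\frac87\Delta$. So it fills more than $\frac7{12}$ of some cell, and $D_t=G$ for less than $\frac5{12}$ of the values of $t$. Averaging now gives
\[5(N-|W|)+7\min\bigl\{|W|-h,\ \max\{\kappa,2r-\Delta/2\}\bigr\}<12(r+\delta).\]
If the minimum is $|W|-h$, then the left side is at least $5N+2(r+\delta)-5h\geq12r+2\delta+\frac{30}7\Delta$. Otherwise it is at least $5\Delta+6(2r-\Delta/2)+6\delta=12r+2\Delta+6\delta$. Both contradict $\Delta>3\delta$.

Thus $|W|<r+\delta+h$. It follows that $2|W|<N$: this is clear for even $N$, and for odd $N$ we have $2\delta+2h<\frac23\Delta+\frac27\Delta<\Delta$. It also follows that $|W|<|F|$, since $r+\delta+h$ is less than $\frac{19}{12}r$ if $n\geq4$ and less than $6d$ if $n=3$. So $|F|\geq|W|+h$, which proves the lemma when $|A_t|\leq h$.

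Finally, suppose that $|A_t|\geq2h$ and $|W-A_t|<|W|+|A_t|$. Apply Theorem~\ref{kemperman} to $W$ and $-A_t$ in the noncyclic group $G/H$. As $W$ lies in no coset of a proper subgroup and $2|W|<N$, only the first alternative is possible. So some proper subgroup $K\supsetneq H$ has $|A+K|-|K|\leq|W|-h<\kappa$, contrary to Lemma~\ref{gap}.
\end{proof}

\section{Distribution on lines}\label{seclines}
Let $L\supsetneq H$ be a subgroup with the following two properties.
\begin{enumerate}[(i)]
\item The group $L/H$ is cyclic, and it is generated by the difference of any two distinct cells of $W$ in the same coset of $L$.
\item The order $\ell$ of $L/H$ is prime or is at most $N/r$.
\end{enumerate}
Call the cosets of $L$ \emph{lines}, and put $q=N/\ell$ and $k=\lceil r/q\rceil-1$. This section is devoted to step (3) of the outline.

\begin{lemma}\label{lines}
Every line contains at most $k+1$ cells of $W$.
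\end{lemma}

We say that the lines are \emph{short} if $\ell\leq N/r$. Then $k=0$ and $q\geq f$. Otherwise they are \emph{long}. Then $\ell$ is an odd prime and $1\leq k\leq(\ell-1)/2$. Since $e$ is composite and $N\not\equiv2\pmod 4$, in the long case we can write, using \eqref{remainder},
\begin{equation}\label{long}
q=\lambda d,\qquad\lambda\geq3,\qquad n=k\lambda+\nu,\qquad 0\leq\nu<\lambda/2.
\end{equation}

\subsection{Level sets}
We shall work with $U=A_t\neq\emptyset$ and $E=D_t$ for a single value of $t$, chosen below. For a union $S$ of cells, let $S^{(i)}$ be the union of the lines that contain at least $i$ cells of $S$. Put
\[u_i=|U^{(i)}|/\ell,\quad \eps_i=|E^{(i)}|/\ell,\quad \sigma_i=\eps_i-u_i,\quad w=|W^{(1)}|/\ell.\]
Then $\sum u_i=|U|$, $\sum\eps_i=|E|$ and $u_1\leq w\leq|W|$. The maximality of $H$ gives $\ell w\geq2r$. Let $m$ be the largest number of cells of $U$ on a line, and let $\mu$ be the smallest number of cells of $E$ on a line. By Theorem~\ref{chowla},
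\begin{equation}\label{layers}
\pm\bigl(W^{(j)}-U^{(i)}\bigr)\subseteq E^{(\min\{i+j-1,\ell\})}.
\end{equation}
In particular $\eps_{m+j-1}\geq u_j$ if $m+j-1\leq\ell$, so
\begin{equation}\label{path}
|E|-|U|\geq\sum_{i=1}^m\sigma_i+\sum_{j=2}^{\ell+1-m}u_j.
\end{equation}
For $i\leq\mu$ we have $\sigma_i=q-u_i$. For $\mu<i\leq m$, let $K\supseteq L$ be the stabilizer of $W^{(1)}-U^{(i)}$. Then $A+K\neq G$, so $A$ meets $s\geq3$ cosets of $K$ by Lemmas~\ref{minimal}(a) and~\ref{arith}(c). Put $v_i=|K|/\ell$, a divisor of $N$. Theorem~\ref{kneser} gives $\sigma_i\geq(s-1)v_i$, and $sv_i\geq w$. With Lemma~\ref{gap}, we obtain
\begin{equation}\label{sigma}
\sigma_i\geq\max\{\tfrac23w,\ \kappa/\ell,\ w-v_i,\ 2v_i\}\qquad(\mu<i\leq m).
\end{equation}

\subsection{The choice of level}
One case is simplest to treat directly.

\begin{proof}[Proof of Lemma~\ref{lines} when $N=9d$]
Here $n=\ell=3$, $q=3d$ and $k=1$. Choose $t$ with $|E|-|U|<r+\delta<4d$. Since $|E|\geq|F|\geq6d$ and $|W|<4d$, we have $2d<|U|<4d$. Suppose that $W$ contains a line. Then $\eps_3\geq u_1$. By \eqref{sigma}, we have $\sigma_i\geq3d-\max\{u_i,d\}$ for $i\leq m$. If $m=1$, then $|E|\geq3|U|$. If $m=2$, then $u_1>d$ and $u_2<2d$, so $\sigma_1+\sigma_2+\eps_3\geq4d$. If $m=3$, then $\sum\max\{u_i,d\}\leq5d$, so $\sum\sigma_i\geq4d$. Each case contradicts the choice of $t$.
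\end{proof}

For the rest of the section, assume that $N\neq9d$. Then $n\geq4$ if the lines are long, since $n=3$ would give $N\geq27d$ and $\ell=3$. Call $A$ \emph{dense} if $N=(2n+3)d$. In that case $e=2n+3$ is composite, so $n\geq6$ and $r>\frac25N$, and the lines are long.

\begin{lemma}\label{choice}
We can choose $t$ so that $\gamma=|E|-2|U|\geq0$ and the following hold.
\begin{enumerate}[(a)]
\item If $A$ is not dense, then $\gamma<\delta$ and $|U|>\max\{(n-1)d,\frac52d\}$. If $A$ is dense, then $\gamma<\frac{12}7d$ and $|U|>(n-\frac32)d$.
\item We have $|E|-|U|<r+2\delta<(n+2)d$.
\item If $N$ is odd, then $2\gamma<N-|E|$. If $N$ is even, then $|E|<\frac38N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $t$, Lemma~\ref{tight} gives $\gamma\geq|W|-|U|\geq0$ and $|U|<r+\delta$.

If $A$ is not dense, choose $t$ by averaging so that $\gamma\leq|D|-2r<\delta$. Then $|U|>r-\delta$ and $2|U|\geq|F|-\gamma>5d$. Also $|E|-|U|=|U|+\gamma<r+2\delta$, and $|E|<2r+3\delta\leq\min\{(2n+3)d,\frac32f\}$. Part (c) follows, because $N\geq(2n+5)d$ if $N$ is odd and $f\leq N/4$ if $N$ is even.

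If $A$ is dense, choose $t$ so that
\[3|E|-4|U|\leq3|D|-4r<2r+3\delta<N.\]
This gives (b) and (c). By Lemma~\ref{period}(c), we have $N-|E|\leq\frac87\Delta<\frac{24}7d$. So $\gamma<\frac{12}7d$ and $2|U|>N-\frac{36}7d>(2n-3)d$.
\end{proof}

Fix this $t$. By (c) we have $E\neq G$, so $\mu<\ell$.

\subsection{The fullest line}

\begin{lemma}\label{fullest}
If the lines are short, then $m=1$. If they are long, then $m\leq\mu+1$.
\end{lemma}
\begin{proof}
Suppose not, so that $m\geq2$. Let $\sigma=\min_{i\leq m}\sigma_i$. Since $E^{(\mu+1)}\neq G$, \eqref{layers} and Lemma~\ref{tools}(a) give $u_i+u_{\mu+2-i}\leq q$ for $2\leq i\leq\mu$. Hence
\begin{equation}\label{pairs}
\sum_{i=2}^\mu(q-2u_i)\geq0.
\end{equation}
If the lines are short, then $\sigma_i\geq f-|W|>r$ for $i\leq\mu$, so \eqref{sigma} implies
\begin{equation}\label{sigmaall}
\sigma\geq\max\{\tfrac23w,\kappa/\ell\}.
\end{equation}

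\case{Case 1: the lines are long, $N$ is odd, and $2w\geq q+d$.}
Lemma~\ref{tools}(d) gives $\eps_i-2u_i\geq2w-q$ for $\mu<i\leq m$. If $\mu\geq1$, then $\eps_1-2u_1\geq q-2w$. Summing and using \eqref{pairs}, we get
\[\gamma\geq(m-\mu-1)(2w-q)\geq2w-q\geq d.\]
This contradicts Lemma~\ref{choice}(a) if $A$ is not dense. If $A$ is dense, then $2w-q\geq(4r-N)/\ell>\frac35q\geq\frac95d$. So a dense $A$ always falls under this case, and it also gives a contradiction.

\medskip
In the remaining cases we assume that Case 1 does not apply, so $\gamma<\delta<d$. We claim that if the lines are long, then
\begin{equation}\label{sparse}
\kappa\leq\tfrac25N,\qquad\text{and}\qquad f\leq N/3\ \text{ if }\ w>\tfrac35q.
\end{equation}
This is clear for even $N$. For odd $N$ we have $2w<q+d\leq\frac43q$, so $r<N/3$. If $3\mid N$, then $f\leq N/3$. Otherwise $n,\ell,\lambda\geq5$ and $w<\frac35q$, and we need $f\leq\frac35N$. If $\lambda=5$, this holds because $N/5$ is admissible. If $\lambda\geq7$, then $f<\ell w+d<N/2+(\ell/2+1)d\leq\frac35N$.

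\case{Case 2: $2m\geq\ell+2$.}
Suppose first that the lines are long and $w>\frac35q$. Then $m-1\geq(\ell+1)/2$, and \eqref{sigma}, \eqref{pairs} and \eqref{sparse} give
\[|E|-|U|\geq\sum_{i=2}^m\sigma_i\geq\tfrac25q(m-1)\geq\tfrac15(N+q)\geq\tfrac35(f+d)>\tfrac65(r+\delta).\]
As $r>4\delta$, this contradicts Lemma~\ref{choice}(b).

Otherwise \eqref{sigmaall} holds: for long lines, use $q-w\geq\frac25q$ and \eqref{sparse}. Put $b=\ell-m\leq m-2$ and $\eta=b/(m-1)$. Since the $u_j$ decrease and $u_1\leq\frac32\sigma$, \eqref{path} gives $|E|-|U|\geq m\sigma+\eta(|U|-\frac32\sigma)$. That is,
\[\gamma-\delta\geq(m-\tfrac32\eta)\sigma-(1-\eta)(|U|+\delta)-\eta\delta.\]
By \eqref{kappa}, we have $|U|+\delta\leq\frac{21}{22}\ell\sigma$ and $\delta\leq\frac16\ell\sigma$. Therefore
\[\frac{66(m-1)}{\sigma}(\gamma-\delta)\geq3m^2-(11b+3)m+52b^2-36b.\]
The right side is $3m(m-1)$ for $b=0$, and it is $(m-2)(3m-8)$ with $m\geq3$ for $b=1$. For $b\geq2$ its discriminant $-503b^2+498b+9$ is negative. So $\gamma>\delta$, a contradiction.

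\case{Case 3: $2m\leq\ell+1$.}
We show that $\gamma\geq d$. By \eqref{path}, we have $\gamma\geq\sum_{i\leq m}\sigma_i-u_1$. If the lines are long and $\mu\geq1$, then $\gamma\geq(q-u_1)+\frac43w-u_1\geq q/3\geq d$. So assume that the lines are short or $\mu=0$. Then \eqref{sigmaall} holds. Also $u_1\leq\frac35q$, because $|W|<\frac35f$ in the first case and by Lemma~\ref{tools}(a) in the second.

Let $m\geq3$. If $n\geq4$, then $\gamma\geq(\frac23m-1)u_1\geq|U|/3>d$. If $n=3$, then $\ell\leq9$, so $\gamma\geq\frac32\sigma\geq\frac32\cdot\frac{6d}9=d$.

Let $m=2$, so that
\[\gamma\geq\sigma_1+\sigma_2-u_1+(\eps_3-u_2).\]
If $\sigma\geq2d$, then $\gamma\geq\sigma/2\geq d$. Otherwise $\sigma=\sigma_i$ for some $i>\mu$, and $v_i<d$ by \eqref{sigma}. Put $c=d$ if $n\geq5$, and $c=\frac25d$ if $n\leq4$. Then \eqref{sigma} and Lemmas~\ref{arith}(a) and~\ref{choice}(a) give
\[\sigma\geq u_1-c,\qquad |U|>\tfrac32d+\tfrac52c.\]
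If $\eps_3\geq\frac32u_2$, then $\gamma\geq u_1+\frac12u_2-2c\geq\frac34|U|-2c\geq d$.

If $\eps_3<\frac32u_2$, then $K=U^{(2)}-U^{(2)}$ is a subgroup by Lemma~\ref{tools}(c), and it is proper since $\frac32u_2<q$. If its index is $2$, then $q\geq4d$, and $E^{(2)}$ contains both $K$ and a translate of $U^{(2)}$ outside $K$. So $\sigma_2\geq q/2$ and $\gamma\geq q/2-u_1/3\geq\frac3{10}q>d$. If its index is larger, then $W$ meets three cosets of $K$, so $\eps_2\geq3u_2$. Then $\gamma\geq2u_2-c$ as well as $\gamma\geq u_1-2c$. Combining these with weights $\frac13$ and $\frac23$ gives $\gamma\geq\frac23|U|-\frac53c>d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lines} when $N\neq9d$]
Suppose that a line $x_0$ contains at least $k+2$ cells of $W$. If the lines are short, then $m=1$, $\sigma_1\geq\frac23w$ and $\eps_2\geq u_1$. So $\gamma\geq\frac23|U|>d$, a contradiction. Thus the lines are long.

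Let $a(x)$ be the number of cells of $U$ on the line $x\in G/L$, and let $z$ be a line with exactly $\mu$ cells of $E$. For all $x$ we have $a(x)+a(x+z)\leq\mu+1$, by \eqref{layers} if both terms are positive and by Lemma~\ref{fullest} otherwise. Hence
\[(\mu+1)q\geq2|U|>(2n-3)d\geq(2k-1)q,\]
and so $\mu\geq2k-1$.

Suppose that $\mu\leq k$. Then $\mu=k=1$, $m\leq2$ and $|U|\leq q$. Moreover $\eps_1=q$ and $\eps_2\geq\eps_3\geq u_1$. If $m=1$, then $\gamma\geq q\geq3d$. If $m=2$, then \eqref{sigma} gives $\gamma\geq q-|U|+\frac23w\geq q/3\geq d$. When $A$ is dense we have $w>\frac45q$ and $q\geq|U|>\frac92d$, so the same bound gives $\gamma>2d$. All of these contradict Lemma~\ref{choice}(a).

So $\mu\geq k+1$. It follows that for \emph{every} $x$, the line $x-x_0$ contains at least $\min\{\ell,a(x)+k+1\}$ cells of $E$. If $m+k+1\leq\ell$, then $|E|-|U|\geq(k+1)q\geq(n+2)d$ by \eqref{long}, contrary to Lemma~\ref{choice}(b). Hence $m\geq\ell-k\geq(\ell+1)/2$. Then $\mu\geq\max\{2,(\ell-1)/2\}$, so $|E|\geq\frac25N$. By Lemma~\ref{choice}(c), $N$ is odd and
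\begin{equation}\label{dual}
N-2|U|<\tfrac32(N-|E|).
\end{equation}

If $m=(\ell+1)/2$, then $k=(\ell-1)/2$, and $u_m\leq q/2$ because $E^{(\ell)}\neq G$. The line $x-x_0$ has at most $\max\{0,k-a(x)\}$ cells outside $E$. So $N-|E|\leq kq-|U|+u_m\leq N/2-|U|$, contrary to \eqref{dual}.

If $m\geq(\ell+3)/2$, write
\[N-2|U|=\sum_{i=1}^\ell(q-u_i-u_{\ell+1-i}).\]
There are at least three terms with $\ell+1-m\leq i\leq m$, and each is at least $(q-\eps_\ell)/2$ by Lemma~\ref{tools}(d). For $i\leq\ell-m$, the terms with indices $i$ and $\ell+1-i$ both equal $q-u_i\geq q-\eps_{i+m-1}$. Since $\mu\geq m-1$, we conclude that
\[N-2|U|\geq\tfrac32\sum_{j=m}^\ell(q-\eps_j)=\tfrac32(N-|E|),\]
again contrary to \eqref{dual}.
\end{proof}

\section{Completing the proof of Theorem~\ref{main}}\label{secfinish}
We need one numerical consequence of Kneser's theorem.

\begin{restatable}{lemma}{numlemma}\label{numerical}
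Let $\ell=p>N/r$ be a prime divisor of $N$, let $k,\lambda,\nu$ be as in \eqref{long}, and put $\phi=\nu/\lambda$ and $\theta=(p-k+p\phi)/(p+1)$. If $\emptyset\neq T\subseteq S\subseteq G$ and
\[\tau=\frac{|S|+|T|}{2N}>\left(1-\frac1{n^2}\right)\frac{k+\phi}{k+1}\,\theta,\]
then $|{\pm(S-T)}|\geq(2\nu+1)N/\lambda$.
\end{restatable}
\begin{proof}
See Appendix~\ref{appendix}.
\end{proof}

\begin{lemma}\label{plane}
The group $G/H$ has no subgroup isomorphic to $(\Z/p\Z)^2$ with $p>N/r$ prime.
\end{lemma}
\begin{proof}
Suppose that $V/H$ is such a subgroup. Lemma~\ref{lines} applies to each of the $p+1$ subgroups $L$ strictly between $H$ and $V$, with the same $q$ and $k$. For a nonempty union $S$ of cells, let $\beta_L(S)$ be the number of cells of $S$ in the coset of $L$ through a cell of $S$, averaged over the cells of $S$. Define $\beta_V(S)$ likewise. Counting pairs of cells and applying the Cauchy--Schwarz inequality, we find
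\[\sum_L(\beta_L(S)-1)=\beta_V(S)-1\geq\frac{p|S|}q-1.\]
Apply this to the sets $X$ and $Y$ of \eqref{XY}. Since $r/q>k+\phi$, some $L$ satisfies
\[\beta_L(X)+\beta_L(Y)\geq\frac{2p}{p+1}\left(1+\frac rq\right)>2k+2\theta.\]
Fix this $L$, and let $T=X^{(k+1)}$ and $S=Y^{(k+1)}$, so that $T\subseteq S$. By Lemma~\ref{lines}, $\beta_L(X)-k$ is at most the proportion of $X$ that lies in $T$, and similarly for $Y$. Thus
\[\frac{(k+1)|T|}{p|X|}+\frac{(k+1)|S|}{p|Y|}>2\theta\geq1.\]
Both proportions are at most $1$, so $T\neq\emptyset$. We have $|T|\leq|S|$ and $2r-|Y|\leq|X|\leq|Y|<r+d$. Hence
\[\frac{|T|}{|X|}+\frac{|S|}{|Y|}\leq\frac{|S|+|T|}2\left(\frac1{|X|}+\frac1{|Y|}\right)\leq\frac{|S|+|T|}{r(1-n^{-2})}.\]
So $S$ and $T$ satisfy the hypothesis of Lemma~\ref{numerical}.

Let $z$ be any line. Since $|X|+|Y|>2kq$, there is a line $x$ such that the cells of $X$ on $x$ and the cells of $Y$ on $x+z$ number at least $2k+1$ in total. Each of the two numbers is at most $k+1\leq2k$, so both are positive. By Theorem~\ref{chowla}, $z$ contains at least $2k$ cells of $F$. Likewise, every line in $\pm(S-T)$ contains at least $2k+1$ cells of $F$. Therefore
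\[|D|\geq2kq+\frac{2\nu+1}{\lambda}\,q=(2n+1)d\geq f,\]
a contradiction.
\end{proof}

\mainthm*
\begin{proof}
We continue with the minimal counterexample. Let $e'$ be the exponent of $G/H$, and write $G/H\cong G_0\times\Z/e'\Z$. By Lemmas~\ref{period}(b) and~\ref{adm}(b), we have $|G_0|=N/(he')>N/r$. Let $G_1$ be a minimal subgroup of $G_0$ of order greater than $N/r$.

If $G_1$ is not cyclic, then its exponent is at most $N/r$. If it is cyclic of order $g$, then $G/H$ contains $(\Z/g\Z)^2$, so $g$ is composite by Lemma~\ref{plane}. Let $g'$ be its largest proper divisor. Then $g'\leq N/r$, and $(\Z/g'\Z)^2$ has order at least $g$. In both cases, $G/H$ has a subgroup of order greater than $N/r$ and exponent at most $N/r$.

As $|W|\geq r$, some coset of this subgroup contains two cells of $W$. Among the differences of distinct cells of $W$, choose one of least order $\ell$, and let $L/H$ be the subgroup that it generates. Then $\ell\leq N/r$, and $L$ has properties (i) and (ii) of Section~\ref{seclines}. By Lemma~\ref{lines}, no coset of $L$ contains two cells of $W$. This contradicts the choice of $L$.
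\end{proof}

\section{Applications to iterated and signed sumsets}\label{secapp}
We now discard the notation attached to the counterexample.

\multithm*
\begin{proof}
Let $d=d_1d_2$ be admissible, and put $s=\lceil r/d\rceil-1$. Write $G=G_0\times\Z/e\Z$, and let $K$ be a product of subgroups of orders $d_1$ and $d_2$. The element $g=(0,1)$ has order $e/d_2\geq s+1$ modulo $K$. So $K+\{0,g,\dots,sg\}$ has an $r$-element subset $A$, and $|aA-bA|\leq((a+b)s+1)d$. This is the construction of \cite{bm,lee}.

For the lower bound we use induction on $N$. If $aA-bA$ has a nontrivial stabilizer, we pass to the quotient as in the proof of Lemma~\ref{adm}(c). Otherwise all of its partial sums are aperiodic, and Theorem~\ref{kneser} gives
\[|aA-bA|\geq|A-A|+(a+b-2)(r-1).\]
By Theorem~\ref{main}, we have $|A-A|\geq(2s+1)d$ for some admissible $d$, with $s$ as above. Since $r-1\geq sd$, the bound follows.
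\end{proof}

\signedthm*
\begin{proof}
The upper bound is \cite[Corollary~9]{bm}. For the lower bound, we pass to difference sets as in \cite{lee}. Let $|A|=r$, and suppose that $|2_\pm A|<f_G(r)$. The set $2_\pm A$ contains every nonzero element of $A-A$, so Theorem~\ref{main} forces $0\notin2_\pm A$. Hence $B=\pm A$ has $2r$ elements. Since $2_\pm A$ contains every nonzero element of $B-B$, we get
\[f_G(2r)\leq|2_\pm A|+1\leq f_G(r).\]
Write $f_G(2r)=(2s-1)d$, where $d$ is admissible for $2r$ and $s=\lceil2r/d\rceil$. Then $f_G(r)\leq(2\lceil s/2\rceil-1)d$, so $s=1$ and $d\geq2r$. If $d$ were even, we would have $f_G(r)\leq d/2$. So $d$ is odd, and $|2_\pm A|\geq d-1\geq d_r-1$.
\end{proof}

\begin{remark}
Let $h\geq3$. If $A$ meets $-A$, then $h_\pm A=h(\pm A)\supseteq(h-1)A-A$. So Theorem~\ref{multi} gives the lower bound predicted by \cite[Conjecture~10]{bm} for all such sets. We do not treat sets disjoint from their negatives when $h\geq3$.
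\end{remark}

\appendix
\section{Proof of Lemma~\ref{numerical}}\label{appendix}
\numlemma*
\begin{proof}
Put $\omega=(2\nu+1)/\lambda\leq1$ and $\xi=|{\pm(S-T)}|/N$. We must show that $\xi\geq\omega$. We may assume that $\xi<1$, so that $\tau\leq\frac12$ by Lemma~\ref{tools}(a). Note that $(k+\phi)/(k+1)\geq(1+\phi)/2$ and $n\geq\lambda+\nu$.

\case{Case 1: $N$ is even.}
Here $4\mid\lambda$ and $r\leq N/8$. So $k<p/8$, $p\geq11$, and $\theta\geq\frac{11}{12}(\frac78+\phi)\geq\frac45(1+\phi)$. Hence
\[\tau>\tfrac25(1-n^{-2})(1+\phi)^2\geq\tfrac38.\]
If $\phi\geq\frac17$, then $n\geq5$ and $\tau>\frac25\cdot\frac{24}{25}\cdot\frac{64}{49}>\frac12$, which we have excluded. So $\lambda\geq\max\{4,7\nu+1\}$, and $\omega\leq\frac38<\tau\leq\xi$.

\case{Case 2: $N$ is odd.}
Since $k\leq(p-1)/2$, we have $\theta\geq\frac12+\frac34\phi$, and so
\begin{equation}\label{tau}
4\tau>(1-n^{-2})\left(1+\tfrac52\phi+\tfrac32\phi^2\right).
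\end{equation}
Lemma~\ref{tools}(d) gives $\xi\geq4\tau-1$, and also $\xi\geq(2\lceil\tau j\rceil-1)/j$ for some odd $j\geq3$. There are four possibilities.

If $\nu\geq2$, then $n\geq\lambda$ and $\phi<\frac12$ give
\[\xi\geq4\tau-1\geq\tfrac52\phi+\tfrac32\phi^2-3\lambda^{-2}\geq\tfrac52\phi\geq\omega.\]

If $\nu=0$, or if $\nu=1$ and $\lambda\geq9$, then $\omega\leq\frac13$. By \eqref{tau}, we have $\tau>\frac29$. So $\xi\geq\frac13$ for $j=3$, $\xi\geq3/j$ for $j=5,7$, and $\xi\geq2\tau-1/j>\frac13$ for $j\geq9$.

If $\nu=1$ and $\lambda\in\{5,7\}$, then $\omega\leq\frac35$ and $n\geq6$. By \eqref{tau}, we have $\tau>\frac{35}{36}\cdot\frac{17}{49}>\frac13$. Thus $j\neq3$, because $\xi<1$. Also $\lceil\tau j\rceil\geq(j+1)/3$, so $\xi\geq(2j-1)/(3j)\geq\frac35$.

If $\nu=1$ and $\lambda=3$, then $n=3k+1\geq4$, and Lemma~\ref{arith}(b) gives $3p\geq6k+5$. So $k\leq(p-3)/2$ and $\theta>\frac56$. Then $\tau>\frac{15}{16}\cdot\frac23\cdot\frac56>\frac12$, which we have excluded.
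\end{proof}

\end{document}
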